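\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{op}{Open Problem}

\title{A Short Proof of the H-Representation\\ of the Kimura-3 Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kimura-3 model on the $m$-claw tree determines a polytope whose vertices are the zero-sum labellings of the leaves by $\bZ_2\times\bZ_2$. Mauhar, Rusinko and Vernon found a half-space representation of this polytope. We give a short, self-contained proof of their theorem. The sharp lower bound for any linear function on the polytope is obtained from nonnegativity and just three of their other inequalities, added with explicit multipliers.
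\end{abstract}

\noindent\textbf{Key words.} Kimura-3 model, claw tree, facet description, parity inequalities

\noindent\textbf{AMS subject classification.} 52B20

\section{Introduction}
\label{sec:intro}
A phylogenetic model assigns probabilities to the patterns of characters seen at the leaves of an evolutionary tree. In a \emph{group-based model} the states are the elements of a finite abelian group $G$, and the probability of a mutation along an edge depends only on the difference of the two states. The binary symmetric model has $G=\bZ_2$, and the Kimura-3 model of DNA evolution has $G=\bZ_2\times\bZ_2$. After a Fourier transform such a model becomes a toric variety, and so it is encoded by a lattice polytope. The basic case is the \emph{$m$-claw tree}, in which $m$ leaves are attached to a single node, because the other cases are assembled from it \cite{SS}.

The vertices of these polytopes are easy to list. It is harder to find a defining system of inequalities, or \emph{H-representation}. For $\bZ_2$ the polytope is the demihypercube, whose inequalities go back to Jeroslow \cite{Jer}. For $\bZ_2\times\bZ_2$ the problem was solved by Mauhar, Rusinko and Vernon \cite{MRV}, and Vodi\v{c}ka \cite{Vod} used their theorem to prove that the Kimura-3 model is normal. Dinu and Vodi\v{c}ka \cite{DV} treated $\bZ_3$.

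The proof in \cite{MRV} shows that the proposed system has no fractional vertex. It changes coordinates, compares the number of fractional coordinates of a point with the number of tight inequalities, sorts these inequalities into two types, and constructs perturbations, with a separate parity argument for two exceptional configurations. The theorem is also contained in a result of Frede, Kaibel and Merkert \cite{FKM}, that lifted odd-set inequalities describe the cyclic transversal polytopes of rank at most two. A third route identifies the vertices with the even subgraphs of $K_{3,m}$ and appeals to the much deeper theory of cycle polytopes \cite{BG}.

In this article we prove the theorem by one computation. Given a linear function, we put the cheapest label on each leaf. If the labels do not sum to zero, they can be repaired at one leaf or at two. The costs of these repairs tell us how to add three inequalities to obtain the required bound. There is no analysis of fractional points or of facets, and no induction. The only outside fact needed is that a point outside a polytope can be separated from it by a hyperplane.

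The general strategy is classical. Proving a polyhedral description by exhibiting dual multipliers is the method of Edmonds \cite{Edm}, and Gr\"otschel \cite{Gro} applies it to a class that includes the demihypercube. Choosing the cheapest symbols and then repairing the parity is Wagner's decoding rule \cite{SB}. The symmetric coordinates and the translations of labellings used below appear in \cite{FKM,Vod}. What is offered here is the combination of Lemma~\ref{lem:three} with the multipliers~\eqref{eq:st}. The present author has seen the set-up of \cite{FKM} but not its proof of the rank-two case, so no comparison with that proof is made, and some overlap is possible.

\subsection*{Outline of Article}
In \S\ref{sec:background} we define the Kimura-3 polytope $K(m)$ and the polytope $\Delta(m)$ of \cite{MRV}, and check that $K(m)\subseteq\Delta(m)$. In \S\ref{sec:alternative} we index the inequalities by labellings and extract the three that are needed. In \S\ref{sec:proof} we prove that $\Delta(m)=K(m)$. We close in \S\ref{sec:conclusion} with the origin of the multipliers and a question about other groups.

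\section{Polytopes for the Kimura-3 Model}
\label{sec:background}
Let $G=\bZ_2\times\bZ_2$, with nonzero elements $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(1,1)$. Each element is its own inverse, and the sum of two distinct nonzero elements is the third. Fix $m\ge1$. The indices $j,k,l$ range over the leaves $1,\dots,m$.

For a point $x=(x_{ij})\in\bR^{3m}$, regarded as a $3\times m$ matrix, write
\[
x_j(e_i)=x_{ij},\qquad x_j(0)=1-x_{1j}-x_{2j}-x_{3j}.
\]
Thus $\sum_{h\in G}x_j(h)=1$ for every $x$ and every $j$.

\begin{definition}
A \emph{labelling} is a sequence $g=(g_1,\dots,g_m)\in G^m$. It is a \emph{flow} if $g_1+\dots+g_m=0$. Let $v^g\in\bR^{3m}$ be the point with $v^g_j(g_j)=1$ and $v^g_j(h)=0$ for $h\ne g_j$. The \emph{Kimura-3 polytope} $K(m)$ is the convex hull of the points $v^g$ for which $g$ is a flow.
\end{definition}

\begin{definition}[\cite{MRV}]
\label{def:delta}
The polytope $\Delta(m)$ consists of the points $x\in\bR^{3m}$ that satisfy $x_j(h)\ge0$ for all $j$ and all $h\in G$, together with the \emph{$A$-inequalities}
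\[
\sum_{j\in A}\bigl(x_j(p)+x_j(q)\bigr)\le |A|-1+\sum_{j\notin A}\bigl(x_j(p)+x_j(q)\bigr).
\]
Here $\{p,q\}$ is any of the three pairs of distinct nonzero elements of $G$, and $A$ is any set of leaves of odd cardinality.
\end{definition}

The conditions $x_j(h)\ge0$ say that the matrix $x$ is nonnegative with column sums at most one. With $y_j=x_j(p)+x_j(q)$, an $A$-inequality can be rearranged as
\begin{equation}
\label{eq:A}
\sum_{j\in A}(1-y_j)+\sum_{j\notin A}y_j\ge1 .
\end{equation}
Note that $\{p,q\}$ is the nontrivial coset of the index-two subgroup $\{0,p+q\}$. Hence a labelling has its sum in $\{p,q\}$ exactly when an odd number of its labels lie in $\{p,q\}$. This gives the easy inclusion.

\begin{theorem}
\label{thm:easy}
We have $K(m)\subseteq\Delta(m)$.
\end{theorem}

\begin{proof}
Let $g$ be a flow. Clearly $v^g_j(h)\ge0$. The set $B=\{j:g_j\in\{p,q\}\}$ has even cardinality, so it differs from every odd set $A$. At $x=v^g$ the left side of \eqref{eq:A} is $|A\setminus B|+|B\setminus A|\ge1$. So $v^g\in\Delta(m)$, and $\Delta(m)$ is convex.
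\end{proof}

\section{An Alternative Description of the $A$-Inequalities}
\label{sec:alternative}
We first replace the odd sets by labellings.

\begin{lemma}
\label{lem:label}
Let $x\in\Delta(m)$, let $p,q\in G$ be distinct and nonzero, and let $u$ be a labelling whose sum lies in $\{p,q\}$. Then
\[
\sum_j\bigl(x_j(u_j+p)+x_j(u_j+q)\bigr)\ge1 .
\]
\end{lemma}

\begin{proof}
The set $A=\{j:u_j\in\{p,q\}\}$ has odd cardinality. The pair $\{u_j+p,u_j+q\}$ equals $\{0,p+q\}$ for $j\in A$, and $\{p,q\}$ for $j\notin A$. So the $j$th summand is $1-y_j$ or $y_j$ respectively, and the claim is \eqref{eq:A}.
\end{proof}

We now apply this once to each of the three pairs.

\begin{lemma}
\label{lem:three}
Let $x\in\Delta(m)$, and let $u$ be a labelling with sum $a\ne0$. Write $G=\{0,a,b,c\}$ and
\[
a_j=x_j(u_j+a),\qquad b_j=x_j(u_j+b),\qquad c_j=x_j(u_j+c).
\]
Then, for every leaf $k$,
\begin{align}
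\sum_j a_j+\sum_j b_j&\ge1,\label{eq:b}\\
\sum_j a_j+\sum_j c_j&\ge1,\label{eq:c}\\
\sum_j a_j+\sum_{j\ne k}(b_j+c_j)&\ge1.\label{eq:k}
\end{align}
\end{lemma}

\begin{proof}
The first two inequalities are Lemma~\ref{lem:label} for the pairs $\{a,b\}$ and $\{a,c\}$. Replacing $u_k$ by $u_k+b$ gives a labelling with sum $c$. Apply Lemma~\ref{lem:label} to this labelling and the pair $\{b,c\}$. The $k$th summand is $x_k(u_k)+x_k(u_k+a)=1-b_k-c_k$, so
\[
\sum_{j\ne k}(b_j+c_j)-b_k-c_k\ge0 .
\]
Adding \eqref{eq:b} and \eqref{eq:c} to this and dividing by two gives \eqref{eq:k}.
\end{proof}

\section{Proof of the Facet Description}
\label{sec:proof}

\begin{theorem}[Mauhar, Rusinko and Vernon]
\label{thm:main}
For every $m\ge1$ we have $\Delta(m)=K(m)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:easy} it remains to show that each $x\in\Delta(m)$ lies in $K(m)$. Let $W$ be an affine function on $\bR^{3m}$, and let $\mu$ be the minimum of $W(v^g)$ over all flows $g$. By the separation theorem it suffices to prove that $W(x)\ge\mu$.

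Write $W(z)=\sum_j\sum_{h\in G}w_j(h)z_j(h)$ for $z\in\bR^{3m}$, so that $W(v^g)=\sum_j w_j(g_j)$. Subtracting a constant from the four weights $w_j(h)$ of one leaf lowers both $W$ and $\mu$ by that constant. We may therefore assume that all weights are nonnegative, and that there is a labelling $u$ with $w_j(u_j)=0$ for all $j$. Then $W(x)\ge0$ and $\mu\ge0$. If $u$ is a flow, then $\mu=0$ and we are done.

Otherwise $u$ has sum $a\ne0$, and we use the notation of Lemma~\ref{lem:three}. With $\alpha_j=w_j(u_j+a)$, $\beta_j=w_j(u_j+b)$ and $\gamma_j=w_j(u_j+c)$, we have
\begin{equation}
\label{eq:W}
W(x)=\sum_j(\alpha_ja_j+\beta_jb_j+\gamma_jc_j).
\end{equation}
The labelling $u$ becomes a flow if we add $a$ at one leaf, or if we add $b$ and $c$ at two different leaves. Hence
\begin{equation}
\label{eq:repair}
\alpha_j\ge\mu\quad\text{for all }j,\qquad \beta_j+\gamma_l\ge\mu\quad\text{for all }j\ne l .
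\end{equation}
Choose $k$ with $\beta_k$ smallest, and put
\begin{equation}
\label{eq:st}
s=\min(\beta_k,\mu),\qquad t=\min(\gamma_k,\mu-s).
\end{equation}
The numbers $s$, $t$ and $\mu-s-t$ are nonnegative. Multiplying \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:k} by them, in that order, and adding gives
\[
\mu\sum_ja_j+s\,b_k+t\,c_k+\sum_{j\ne k}\bigl((\mu-t)b_j+(\mu-s)c_j\bigr)\ge\mu .
\]
Each coefficient on the left is at most the corresponding coefficient in \eqref{eq:W}. Indeed $\mu\le\alpha_j$, $s\le\beta_k$ and $t\le\gamma_k$. For $j\ne k$, the bounds \eqref{eq:repair} and $s\le\beta_k\le\beta_j$ give
\[
\mu-t=\max(\mu-\gamma_k,\,s)\le\beta_j,\qquad
\mu-s=\max(\mu-\beta_k,\,0)\le\gamma_j .
\]
Since all $a_j,b_j,c_j$ are nonnegative, $W(x)\ge\mu$.
\end{proof}

This completes the proof of the H-representation, and the integrality of $\Delta(m)$ is a consequence. For completeness we also verify the known fact (see \cite{FKM,Vod}) that every inequality gives a facet.

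\begin{corollary}
For $m\ge3$ the polytope $K(m)$ has dimension $3m$, and the $4m+3\cdot2^{m-1}$ inequalities of Definition~\ref{def:delta} correspond bijectively to its facets.
\end{corollary}

\begin{proof}
At the point with all $x_j(h)=\frac14$, the left side of \eqref{eq:A} is $m/2>1$. All the inequalities are strict there, so $K(m)$ has full dimension. It now suffices to find, for each inequality, a point that violates it and no other.

For $x_k(h)\ge0$, take $x_k(h)=-\frac12$, set the other three values at leaf $k$ to $\frac12$, and set all values at the other leaves to $\frac14$. For every pair we have $y_k\in\{0,1\}$, so the left side of \eqref{eq:A} is at least $(m-1)/2\ge1$.

For the inequality given by $\{p,q\}$ and $A$, take $x_j(p)=x_j(q)=\frac12$ for $j\in A$ and $x_j(0)=x_j(p+q)=\frac12$ for $j\notin A$, with all other values zero. For the pair $\{p,q\}$ and an odd set $A'$, the left side of \eqref{eq:A} is $|A\setminus A'|+|A'\setminus A|$, which is less than one exactly when $A'=A$. For the other two pairs it is $m/2$.
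\end{proof}

\section{Conclusion}
\label{sec:conclusion}
The multipliers \eqref{eq:st} have a simple explanation, although the proof does not depend on it. Consider the bipartite graph that joins the symbol $b_j$ to the symbol $c_l$ whenever $j\ne l$. For $\mu>0$, condition \eqref{eq:repair} says that $(\beta,\gamma)/\mu$ is a fractional vertex cover of this graph. By Egerv\'ary's theorem \cite{Ege}, a fractional vertex cover of a bipartite graph dominates a convex combination of vertex covers. Three covers suffice here: all the $b_j$, all the $c_j$, and everything except $b_k$ and $c_k$. They correspond to the three inequalities of Lemma~\ref{lem:three}, and \eqref{eq:st} writes the combination down.

A graph appears because a minimal repair of a labelling by $\bZ_2\times\bZ_2$ involves at most two leaves. For $\bZ_4$ or $\bZ_2^3$ a minimal repair can involve three leaves, and the graph becomes a hypergraph. This suggests an approach to the problem, raised in \cite{MRV}, of treating all finite abelian groups.

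\begin{op}
For which finite abelian groups can the fractional covers of the hypergraph of minimal repairs be described explicitly enough to give an H-representation for every claw tree?
\end{op}

\begin{thebibliography}{11}

\bibitem{BG}
{\sc F.~Barahona and M.~Gr\"otschel}, {\em On the cycle polytope of a binary matroid}, J. Combin. Theory Ser. B, 40 (1986), pp.~40--62.

\bibitem{DV}
{\sc R.~Dinu and M.~Vodi\v{c}ka}, {\em Gorenstein property for phylogenetic trivalent trees}, J. Algebra, 575 (2021), pp.~233--255.

\bibitem{Edm}
{\sc J.~Edmonds}, {\em Maximum matching and a polyhedron with $0,1$-vertices}, J. Res. Nat. Bur. Standards Sect. B, 69B (1965), pp.~125--130.

\bibitem{Ege}
{\sc J.~Egerv\'ary}, {\em Matrixok kombinatorius tulajdons\'agair\'ol}, Mat. Fiz. Lapok, 38 (1931), pp.~16--28.

\bibitem{FKM}
{\sc J.~Frede, V.~Kaibel, and M.~Merkert}, {\em Binary cyclic transversal polytopes}, arXiv:2404.06088, 2024.

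\bibitem{Gro}
{\sc M.~Gr\"otschel}, {\em Cardinality homogeneous set systems, cycles in matroids, and associated polytopes}, in The Sharpest Cut, SIAM, Philadelphia, 2004, ch.~8.

\bibitem{Jer}
{\sc R.~G. Jeroslow}, {\em On defining sets of vertices of the hypercube by linear inequalities}, Discrete Math., 11 (1975), pp.~119--124.

\bibitem{MRV}
{\sc M.~Mauhar, J.~Rusinko, and Z.~Vernon}, {\em H-representation of the Kimura-3 polytope for the $m$-claw tree}, SIAM J. Discrete Math., 31 (2017), pp.~783--795; arXiv:1409.4130.

\bibitem{SB}
{\sc R.~A. Silverman and M.~Balser}, {\em Coding for constant-data-rate systems, Part I: A new error-correcting code}, Proc. IRE, 42 (1954), pp.~1428--1435.

\bibitem{SS}
{\sc B.~Sturmfels and S.~Sullivant}, {\em Toric ideals of phylogenetic invariants}, J. Comput. Biol., 12 (2005), pp.~204--228.

\bibitem{Vod}
{\sc M.~Vodi\v{c}ka}, {\em Normality of the Kimura 3-parameter model}, SIAM J. Discrete Math., 35 (2021), pp.~1536--1547.

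\end{thebibliography}

\end{document}
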